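\documentclass[12pt,a4paper]{amsart}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\RR{{\mathbb{R}}}
\def\Oc{\RR^N\setminus\Omega}
\def\Ob{\overline{\Omega}}
\def\BB{{\mathcal B}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-local diffusion with boundary fluxes]{Short proofs for
non-local diffusion with boundary fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Cortazar, Elgueta, Rossi and
Wolanski on non-local diffusion with a flux entering from outside the
domain. All of them are read off Duhamel's formula. For a flux that blows
up, the blow-up set and the profiles come from the first terms of a power
series. For a nonlinear flux, one differential inequality gives both
blow-up and the upper bound for its rate. Convergence to steady states
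follows from a pointwise lower bound for the semigroup.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the problem
\begin{equation}\label{eq}
u_t(x,t)=\int_\Omega J(x-y)\big(u(y,t)-u(x,t)\big)\,dy
+\int_{\Oc}J(x-y)g(y,t)\,dy
\end{equation}
for $x\in\Omega$, with $u(\cdot,0)=u_0$. Here $\Omega\subset\RR^N$ is a
bounded, connected, smooth open set. The kernel $J$ is even, has integral
one, is positive in $B(0,d)$ and is zero elsewhere. The first integral
describes jumps within $\Omega$, and the second is the non-local
counterpart of a Neumann datum.

Cortazar, Elgueta, Rossi and Wolanski \cite{CERW} proved four main theorems
about \eqref{eq}. We give simpler proofs of all four, numbered as in
\cite{CERW} and using no result from that paper. Set
$$
Kv(x)=\int_\Omega J(x-y)v(y)\,dy,\qquad
Gh(x)=\int_{\Oc}J(x-y)h(y)\,dy,
$$
$A=K1$ and $Lv=Kv-Av$, so that \eqref{eq} reads $u_t=Lu+Gg$. We write
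$\langle v\rangle$ for the mean of $v$ over $\Omega$, $\|v\|_r$ for its
norm in $L^r(\Omega)$, and $[\,\cdot\,]$ for the integer part.

The first theorem says that the problem is well posed.

\begin{teo}\label{t1}
Let $u_0\in L^1(\Omega)$ and $g\in L^1((0,t_0);L^1(\Oc))$ for every $t_0>0$.
Then \eqref{eq} has exactly one solution $u\in C([0,\infty);L^1(\Omega))$.
It is a nondecreasing function of the data $u_0$ and $g$, and
\begin{equation}\label{mass}
\int_\Omega u(x,t)\,dx=\int_\Omega u_0\,dx
+\int_0^t\!\int_\Omega Gg(x,s)\,dx\,ds .
\end{equation}
\end{teo}

The second deals with a flux that does not depend on time.

\begin{teo}\label{t2}
Let $u_0\in L^1(\Omega)$ and $g(y,t)=h(y)$ with $h\in L^1(\Oc)$. If
$\langle Gh\rangle=0$, there is exactly one $\varphi\in L^1(\Omega)$ with
$L\varphi+Gh=0$ and $\langle\varphi\rangle=\langle u_0\rangle$. It belongs
to $L^2(\Omega)$ if $J\in L^2(\RR^N)$. For some $\beta=\beta(J,\Omega)>0$,
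$$
\|u(t)-\varphi\|_2\le e^{-\beta t}\|u_0-\varphi\|_2 ,
$$
and the same bound, multiplied by $e^\beta$, holds in every $L^r(\Omega)$,
$1\le r\le\infty$. If $\langle Gh\rangle\ne0$, then $\|u(t)\|_1\to\infty$
as $t\to\infty$.
\end{teo}

The third concerns the singular flux $g(y,t)=h(y)(T-t)^{-\alpha}$. Let
$\BB_0$ be the essential support of $h$, let $U_0=\emptyset$, and define for
$i\ge1$
$$
\BB_i=\{x\in\Omega\setminus U_{i-1}:\dist(x,\BB_{i-1})<d\},\qquad
U_i=U_{i-1}\cup\BB_i .
$$
The profiles in these strips are given, with $f_i=K^{i-1}Gh$, by
\begin{equation}\label{profiles}
w_i=\frac{f_i}{(\alpha-1)\cdots(\alpha-i)}\quad(1\le i<\alpha),\qquad
\tilde w_\alpha=\frac{f_\alpha}{(\alpha-1)!}\quad(\alpha=1,2,\dots).
\end{equation}
The blow-up set $B(u)$ consists of the points $x\in\Omega$ at which
$u(x,t)$ is unbounded as $t\nearrow T$.

\begin{teo}\label{t3}
Let $u_0$ be bounded, and let $g(y,t)=h(y)(T-t)^{-\alpha}$, where
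$0\le h\in L^\infty(\Oc)$ and $\langle Gh\rangle\neq0$. The solution blows
up at time $T$ if and only if $\alpha\ge1$. In that case
$$
B(u)=U_{[\alpha]}=\BB_1\cup\dots\cup\BB_{[\alpha]},
$$
and $u$ is uniformly bounded outside this set. As $t\nearrow T$,
$$
(T-t)^{\alpha-i}u(x,t)\to w_i(x)\quad\text{uniformly in }\BB_i,
\qquad 1\le i<\alpha,
$$
and, when $\alpha$ is an integer,
$$
\frac{u(x,t)}{-\ln(T-t)}\to\tilde w_\alpha(x)\quad
\text{uniformly in }\BB_\alpha .
$$
\end{teo}

The boundedness of $u_0$ is implicit in \cite{CERW}. The assumption
$J\in L^\infty$ made there is not needed. Remark \ref{rem.prof} relates
\eqref{profiles} to the recursive formulas of that paper.

For the last theorem, assume as in \cite{CERW} that the points of $\Oc$ at
distance less than $d$ from $\partial\Omega$ are parametrized one-to-one by
$y=z+s\eta(z)$, where $z\in\partial\Omega$, $0\le s<d$ and $\eta$ is the
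outer unit normal. A function $v$ on $\partial\Omega$ is extended to these
points by $\bar v(y)=v(z)$. The flux is now $g=\bar u^p$, with $p>0$.

\begin{teo}\label{t4}
Let $J$ be continuous. Let $u\ge0$ be a continuous solution of
$u_t=Lu+G\bar u^p$ in $\Ob\times[0,T)$, with $u_0\not\equiv0$ and $T$
maximal. Then $T<\infty$ if and only if $p>1$. In that case there is a
constant $C$ such that
\begin{equation}\label{rate}
\big((p-1)(T-t)\big)^{-1/(p-1)}\le\max_{\Ob}u(\cdot,t)
\le C(T-t)^{-1/(p-1)},
\end{equation}
and $u$ is uniformly bounded in
$\{x\in\Omega:\dist(x,\partial\Omega)\ge[p/(p-1)]\,d\}\times[0,T)$.
\end{teo}

Let us compare the proofs. In \cite{CERW}, Theorem \ref{t2} and the uniform
convergence to $\varphi$ rely on the Fredholm alternative, a Lyapunov
functional and a Poincar\'e inequality proved with chains of cubes. Here a
single lower bound for $e^{tL}$ replaces all three. Theorem \ref{t3} is
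proved there strip by strip, with a new supersolution and a new rescaling
in each strip and with separate arguments for several ranges of $\alpha$.
Here it follows from one identity, \eqref{series}. In Theorem \ref{t4},
blow-up and the upper rate are obtained there by two separate arguments by
contradiction. Here both come from \eqref{ode}.

Several of our tools are known. The homogeneous problem is treated by
compactness and spectral methods in \cite{CCR}, \cite{AMRT} and \cite{RS}.
The last of these works uses the semigroup generated by $L$, and studies by
means of chains of points how $K$ enlarges the set where a function is
positive. Formula \eqref{poisson} is the usual uniformization of a jump
process. The passage from a lower bound to exponential decay is Doeblin's
argument; see \cite[Section 2]{CM}. The idea of deriving
$\Phi'\ge c\,\Phi^p$ for the accumulated flux from a representation formula
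comes from the heat equation with nonlinear boundary conditions; see
\cite{HY} and \cite[Lemma 4.1]{GK}. As in \cite{CERW}, we integrate the
solution over $\partial\Omega$, and we locate the blow-up set in Theorem
\ref{t4} by means of Theorem \ref{t3}. We are not aware of an earlier use
of the expansion \eqref{series} for this problem.

\medskip

{\bf Organization of the paper.} Section \ref{s2} contains the
representation formula and the proof of Theorem \ref{t1}. Theorems
\ref{t2}, \ref{t3} and \ref{t4} are proved in Sections \ref{s3}, \ref{s4}
and \ref{s5}, respectively.

\section{Existence, uniqueness and comparison.}\label{s2}

Call a linear operator $Q$ on $L^1(\Omega)$ \emph{Markov} if it preserves
nonnegativity, $Q1=1$ and $\langle Qv\rangle=\langle v\rangle$ for all $v$.
Such an operator has norm at most one on every $L^r(\Omega)$. This is clear
for $r=\infty$, and for $r<\infty$ it follows by integrating Jensen's
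inequality $|Qv|^r\le Q|v|^r$.

Since $0\le A\le1$ and $J$ is even, $P=I+L=K+(1-A)I$ is Markov, and it is
self-adjoint on $L^2(\Omega)$. Hence $\|L\|\le2$ on every $L^r(\Omega)$, and
the operators
\begin{equation}\label{poisson}
S(t)=e^{tL}=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}P^n,\qquad t\ge0,
\end{equation}
are Markov and self-adjoint as well. The convolution of $J$ with a bounded
function is continuous, so $L$ and $S(t)$ also act on $C(\Ob)$.

\begin{proof}[Proof of Theorem \ref{t1}]
A solution is a function satisfying $u(t)=u_0+\int_0^t(Lu+Gg)\,ds$ in
$L^1(\Omega)$. The operators $L$ and $G:L^1(\Oc)\to L^1(\Omega)$ are
bounded. Using the integrating factor $e^{-tL}$, we see that the equation
is equivalent to
\begin{equation}\label{duhamel}
u(t)=S(t)u_0+\int_0^tS(t-s)\,Gg(s)\,ds .
\end{equation}
This gives existence and uniqueness. Comparison holds because $S(t)$ and
$G$ preserve nonnegativity, and \eqref{mass} because $S(t)$ preserves the
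mean.
\end{proof}

When the data are bounded, \eqref{duhamel} defines $u$ at every point, and
we always use this representative.

\section{Large time behavior for $g=h(y)$.}\label{s3}

We begin with the lower bound, which will be used again in Section
\ref{s5}.

\begin{lema}\label{lower}
For each $\tau>0$ there is $\delta\in(0,1)$ such that
$S(t)v\ge\delta\langle v\rangle$ whenever $t\ge\tau$ and
$0\le v\in L^1(\Omega)$.
\end{lema}

\begin{proof}
Cover $\Ob$ by finitely many open balls of radius $d/2$ centered in
$\Omega$. By connectedness, any two of them are linked by a sequence of
these balls in which consecutive ones meet. Passing through the centers,
with repetitions allowed, we find $n\ge2$ such that any $x,y\in\Ob$ are
joined by a chain $x,z_1,\dots,z_{n-1},y$, with $z_i\in\Omega$, whose steps
are shorter than $d$. Put $j=\min\{J,1\}$ and
$$
q(x,y)=\int_{\Omega^{n-1}}j(x-z_1)\,j(z_1-z_2)\cdots j(z_{n-1}-y)
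\,dz_1\cdots dz_{n-1}.
$$
The chains form a nonempty open subset of $\Omega^{n-1}$, so $q>0$ in
$\Ob\times\Ob$. Moreover $q$ is continuous, because $j\le1$ and translations
are continuous in $L^1$. Thus $\min q>0$. For $v\ge0$, keeping one term of
\eqref{poisson} gives
$$
S(\tau)v\ge e^{-\tau}\frac{\tau^n}{n!}K^nv
\ge e^{-\tau}\frac{\tau^n}{n!}\int_\Omega q(\cdot,y)v(y)\,dy
\ge\delta\langle v\rangle .
$$
For $t>\tau$, apply this to $S(t-\tau)v$, which has the same mean as $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $\tau=1$ in Lemma \ref{lower} and write $1-\delta=e^{-\beta}$. The
operator $v\mapsto e^{\beta}\big(S(1)v-\delta\langle v\rangle\big)$ is
Markov. Hence $\|S(1)v\|_r\le e^{-\beta}\|v\|_r$ when
$\langle v\rangle=0$, and by iteration
\begin{equation}\label{decay}
\|S(t)v\|_r\le e^{-\beta[t]}\|v\|_r\le e^\beta e^{-\beta t}\|v\|_r
\qquad\text{if }\langle v\rangle=0 .
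\end{equation}
For $r=2$ the factor $e^\beta$ can be dropped. Indeed, $S(t)$ is
self-adjoint on the subspace of $L^2(\Omega)$ of functions of mean zero, so
its norm there satisfies $\|S(t)\|^n=\|S(nt)\|\le e^\beta e^{-\beta nt}$.
Now take $n$-th roots and let $n\to\infty$.

Suppose that $\langle Gh\rangle=0$. By \eqref{decay}, the integral in
$$
\varphi=\langle u_0\rangle+\int_0^\infty S(t)\,Gh\,dt
$$
converges in $L^1(\Omega)$. If $J\in L^2$, then $Gh\in L^2(\Omega)$ by
Young's inequality, and the integral converges in $L^2(\Omega)$. We have
$\langle\varphi\rangle=\langle u_0\rangle$ and
$L\varphi=\int_0^\infty\frac{d}{dt}S(t)Gh\,dt=-Gh$. The difference $v$ of
two such solutions has mean zero and satisfies $v=S(t)v$, so it vanishes by
\eqref{decay}. Finally, $u(t)-\varphi=S(t)(u_0-\varphi)$, which gives the
decay estimates.

If $\langle Gh\rangle\ne0$, then
$|\langle u(t)\rangle|=|\langle u_0\rangle+t\langle Gh\rangle|\to\infty$ by
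\eqref{mass}.
\end{proof}

\section{Blow-up for the flux $h(y)(T-t)^{-\alpha}$.}\label{s4}

Put $f=Gh$, which is bounded and continuous, so that $f_i=K^{i-1}f$. The
strips appear because each factor $K$ advances by exactly one of them.

\begin{lema}\label{strips}
For $i\ge1$, the function $f_i$ is positive in $U_i$ and zero in
$\Omega\setminus U_i$, and $L^{i-1}f=f_i$ in $\Omega\setminus U_{i-1}$. In
particular, $L^{i-1}f=0$ in $\Omega\setminus U_i$.
\end{lema}

\begin{proof}
We have $f(x)>0$ exactly when $B(x,d)$ meets $\BB_0$, which settles the
case $i=1$. By the definition of the strips,
$$
U_{i+1}=\{x\in\Omega:\dist(x,U_i)<d\},\qquad i\ge1 .
$$
So if $v$ vanishes outside $U_i$, then $Kv$ vanishes outside $U_{i+1}$. If
$v$ is also continuous, and positive in $U_i$, then $Kv$ is continuous, and
positive in $U_{i+1}$. The claims on $f_i$ follow by induction.

Now let $i\ge2$ and expand $L^{i-1}=(K-A)^{i-1}$. Every product other than
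$K^{i-1}$ has at most $i-2$ factors $K$, and multiplication by $A$ does not
enlarge the set where a function is nonzero. Such a product therefore sends
$f$ to a function vanishing outside $U_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Only the values of $h$ within distance $d$ of $\Omega$ enter the equation,
so \eqref{duhamel} holds for $t<T$. Inserting the power series of
$e^{(t-s)L}$, we get
\begin{equation}\label{series}
u(t)=S(t)u_0+\sum_{i\ge1}I_i(t)\,L^{i-1}f,\qquad
I_i(t)=\int_0^t\frac{(t-s)^{i-1}}{(i-1)!}\,(T-s)^{-\alpha}\,ds .
\end{equation}
For $i>\alpha$, the inequality $t-s\le T-s$ gives
$$
\|I_i(t)L^{i-1}f\|_\infty\le
\frac{2^{i-1}\,T^{i-\alpha}}{(i-1)!\,(i-\alpha)}\,\|f\|_\infty ,
$$
which is summable in $i$ and independent of $t$. Therefore
\begin{equation}\label{finite}
u(x,t)=\sum_{1\le i\le\alpha}I_i(t)\,L^{i-1}f(x)+O(1)
\qquad\text{uniformly in }\Omega\times[0,T).
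\end{equation}
If $\alpha<1$, the sum is empty and $u$ is bounded. Let $\alpha\ge1$. By
Lemma \ref{strips} the sum vanishes outside $U_{[\alpha]}$, so $u$ is
uniformly bounded there.

Since $I_1'=(T-t)^{-\alpha}$ and $I_{i+1}'=I_i$, successive integrations
show that, as $t\nearrow T$,
\begin{equation}\label{asym}
I_i(t)\sim\frac{(T-t)^{i-\alpha}}{(\alpha-1)\cdots(\alpha-i)}
\quad(i<\alpha),\qquad
I_i(t)\sim\frac{-\ln(T-t)}{(\alpha-1)!}\quad(i=\alpha).
\end{equation}
Fix $i\le\alpha$ and look at \eqref{finite} in $\BB_i$. By Lemma
\ref{strips}, the terms before the $i$-th vanish and the $i$-th equals
$I_if_i$. By \eqref{asym}, the later terms and the remainder are $o(I_i)$,
uniformly. Hence
$$
u(x,t)/I_i(t)\to f_i(x)\qquad\text{uniformly in }\BB_i .
$$
Together with \eqref{asym}, this gives the stated limits. Since $f_i>0$ in
$\BB_i$, every point of $U_{[\alpha]}$ is a blow-up point. This set is not
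empty, because $f\not\equiv0$.
\end{proof}

\begin{rem}\label{rem.prof}\rm
If $x\in\BB_i$ with $i\ge2$, the ball $B(x,d)$ does not meet $U_{i-2}$, and
$f_{i-1}$ vanishes outside $U_{i-1}$. So in $\BB_i$
$$
w_i(x)=\frac1{\alpha-i}\int_{\BB_{i-1}}J(x-y)\,w_{i-1}(y)\,dy ,
$$
and for $i=\alpha$ the integral alone equals $\tilde w_\alpha(x)$. These are
the profiles obtained in the proof in \cite{CERW}. In the introduction of
the arXiv version of that paper, $w_{i-1}$ must be taken to be zero outside
$\Omega$, and the last formula for $\tilde w$ is misprinted.
\end{rem}

\section{Blow-up for the nonlinear flux.}\label{s5}

In this section $J$ is continuous. The map $v\mapsto Lv+G\bar v^p$ is
locally Lipschitz on the open set of positive functions in $C(\Ob)$, so
Picard's theorem gives a unique local solution for each positive $u_0$. For
$p\ge1$ we may allow $u_0\ge0$: solve with $\bar v_+^p$ in place of
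$\bar v^p$, and observe that the solution is nonnegative by
\eqref{duhamel}.

Let $u$ be as in Theorem \ref{t4}. By \eqref{duhamel} and Lemma
\ref{lower}, $u(t)\ge S(t)u_0$ is bounded below by a positive constant for
$t\ge\tau$, for each $\tau>0$. It follows that
\begin{equation}\label{alt}
\text{if $T<\infty$, then $u$ is unbounded.}
\end{equation}
Otherwise $u_t$ would be bounded, $u(t)$ would have a positive limit in
$C(\Ob)$ as $t\nearrow T$, and the solution could be continued.

The next lemma controls the effect of the flux from both sides by its
integral over the boundary, uniformly in time.

\begin{lema}\label{bdry}
There are constants $c_0,C_0>0$ such that, for all $t\ge0$ and
$0\le v\in C(\partial\Omega)$,
$$
\|S(t)G\bar v\|_\infty\le C_0\int_{\partial\Omega}v\,d\sigma,\qquad
\int_{\partial\Omega}S(t)G\bar v\,d\sigma
\ge c_0\int_{\partial\Omega}v\,d\sigma .
$$
\end{lema}

\begin{proof}
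Let $\rho(z,s)\ge0$ be the Jacobian of the coordinates $y=z+s\eta(z)$. It is
continuous on $\partial\Omega\times[0,d]$, and $\rho(z,0)=1$. Then
$$
G\bar v(x)=\int_{\partial\Omega}k(x,z)v(z)\,d\sigma_z,\qquad
k(x,z)=\int_0^dJ\big(x-z-s\eta(z)\big)\rho(z,s)\,ds .
$$
The kernel $k$ is continuous and nonnegative on $\Ob\times\partial\Omega$,
so the first inequality holds with $C_0=\max k$.

Since $k(z,z)>0$, both $\int_{\partial\Omega}k(x,z)\,d\sigma_x$ and
$\langle k(\cdot,z)\rangle$ are positive continuous functions of
$z\in\partial\Omega$. By Fubini's theorem, both
$\int_{\partial\Omega}G\bar v\,d\sigma$ and $\langle G\bar v\rangle$ are
therefore at least $c\int_{\partial\Omega}v\,d\sigma$, for some $c>0$. The
second inequality follows, because $S(t)G\bar v\ge e^{-1}G\bar v$ for
$t\le1$ by \eqref{poisson}, and
$S(t)G\bar v\ge\delta\langle G\bar v\rangle$ for $t\ge1$ by Lemma
\ref{lower}.
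\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
\emph{Blow-up and the upper bound.} Let $p>1$ and put
$$
\Phi(t)=\int_0^t\!\int_{\partial\Omega}u^p\,d\sigma\,ds ,
$$
which is positive for $t>0$. Formula \eqref{duhamel} and Lemma \ref{bdry}
give
\begin{equation}\label{two}
\|u(t)\|_\infty\le\|u_0\|_\infty+C_0\Phi(t),\qquad
\int_{\partial\Omega}u(t)\,d\sigma\ge c_0\Phi(t).
\end{equation}
By H\"older's inequality and the second estimate,
\begin{equation}\label{ode}
\Phi'\ge|\partial\Omega|^{1-p}
\Big(\int_{\partial\Omega}u\,d\sigma\Big)^p\ge c_1\Phi^p ,
\qquad c_1=|\partial\Omega|^{1-p}c_0^p .
\end{equation}
Integrating, we find $\Phi(t)^{1-p}\ge c_1(p-1)(t'-t)$ for $0<t<t'<T$. Hence
$T<\infty$ and $\Phi(t)\le\big(c_1(p-1)(T-t)\big)^{-1/(p-1)}$. The first
estimate in \eqref{two} now gives the upper bound in \eqref{rate}.

\smallskip

\emph{Global existence and the lower bound.} Fix $t_0\in[0,T)$ and put
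$$
m(t)=\|u(t_0)\|_\infty+\int_{t_0}^t\|u(s)\|_\infty^p\,ds .
$$
Since $\int J=1$, we have $\|G\bar u^p\|_\infty\le\|u\|_\infty^p$. Formula
\eqref{duhamel}, started at $t_0$, then shows that
$\|u(t)\|_\infty\le m(t)$, and so $m'\le m^p$. If $p\le1$, then $m$ is
bounded on bounded intervals, and $T=\infty$ by \eqref{alt}. If $p>1$, then
$$
m(t_0)^{1-p}-m(t)^{1-p}\le(p-1)(t-t_0),
$$
while $m(t)\to\infty$ as $t\nearrow T$ by \eqref{alt}. In the limit this is
the lower bound in \eqref{rate} at time $t_0$.

\smallskip

\emph{The blow-up set.} Let $p>1$ and $\alpha=p/(p-1)$. By \eqref{rate},
$\bar u^p\le C^p(T-t)^{-\alpha}$. By comparison, $u$ lies below the solution
of Theorem \ref{t3} with $h\equiv C^p$ and the same $u_0$. That solution is
uniformly bounded outside $U_{[\alpha]}$, and
$U_{[\alpha]}\subset\{x\in\Omega:\dist(x,\partial\Omega)<[\alpha]\,d\}$.
\end{proof}

\end{document}
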